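\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{condition}{Condition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TV}{\mathrm{TV}}

\begin{document}

\title{\bf Sensitivity Analysis for Inexactly Matched Observational Studies under Minimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Matched observational studies are usually analyzed as if the matching were exact. With continuous covariates it is not, and the remaining bias can invalidate both the paired randomization test and Rosenbaum's sensitivity analysis. After optimal matching this can happen with four covariates, however smooth the model. Existing repairs change the analysis, through fitted models, external samples or a larger bias parameter. In this paper we show that it is enough to change the design. We give an outcome-blind pair matching algorithm after which the usual sensitivity analysis is uniformly asymptotically valid whenever $\alpha+\beta>d/2$. Here $d$ is the number of covariates, and $\alpha$ and $\beta$ are the smoothness of the propensity score and of the outcome distribution. The algorithm runs in nearly linear time, fits no model and does not know $\alpha$ or $\beta$. The covariate distribution is arbitrary, and the number of pairs and the power are asymptotically those of exact matching. When $\alpha+\beta\le d/2$, no method has this validity and power. We also treat weak null hypotheses on average effects.
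\end{abstract}

\section{Introduction}

In a paired experiment, the coin flips that assign treatment also justify the analysis. An observational study has no such coins. Matching is meant to supply a substitute by pairing units that look alike before treatment, and a sensitivity analysis then asks how strong an unmeasured confounder must be to explain the association that remains. The most widely used version is due to Rosenbaum (1987, 2002). It replaces the fair coin in each pair by a coin with odds at most $\Gamma$ and reports the worst-case $p$-value. At $\Gamma=1$ it is the paired randomization test.

The justification requires exact matching, and two things go wrong without it. Paired units have different covariates, and the pairs are chosen using the very assignments that the test permutes. The second problem is called $Z$-dependence (Pashley et al., 2021; Pimentel and Huang, 2024). Large samples do not remove these problems. Matching bias can dominate the standard error (Abadie and Imbens, 2006), and it need not even vanish if the propensity score exceeds one half (S\"avje, 2022). For optimal matching, Guo and Rothenh\"ausler (2023) showed that the randomization test can be invalid, and proved it valid with one covariate. Jin (2026) proved validity for up to three covariates, assuming a quadratic distance, a smooth covariate density and a propensity score below one half. She also showed that the test can fail with four covariates, and that infinite smoothness does not make the bias negligible from that dimension on.

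The available repairs alter the analysis. Pimentel and Huang (2024) tilt the randomization distribution by an estimated propensity score, and Pimentel and Yu (2024) also handle $Z$-dependence when matching on one score. Li (2024), whose paper is our starting point, conditions on the assignments and permutes the outcomes. This justifies Rosenbaum's procedure after any outcome-blind matching, but $\Gamma$ must then cover poor matching as well as hidden bias. Separating the two takes an external estimate of the conditional outcome density, and the error of that estimate again enters $\Gamma$. Matching under moment constraints can give root-$N$ estimates of average effects when the relevant functions are well approximated by the balanced basis (Wang and Zubizarreta, 2023), but that theory does not concern sensitivity analysis. The basic question thus remains. With many continuous covariates, can matching alone justify the usual analysis, with $\Gamma$ measuring hidden bias only?

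In this paper we show that it can, under the weakest smoothness condition that permits root-$N$ inference by any method. Our algorithm forms pairs within small cells. It then matches \emph{pairs} with opposite covariate discrepancies, matches the resulting blocks with opposite residual discrepancies, and so on. Three facts hold together (Theorem~\ref{thm:design}): the distribution of the assignments given the design is known exactly, each block is balanced to high order, and a vanishing fraction of the pairs is lost. The bias of a paired statistic is then the product of a propensity error and an outcome error. If their smoothness indices satisfy $\alpha+\beta>d/2$, Rosenbaum's $p$-value is valid up to a polynomially small error (Theorem~\ref{thm:valid}) and has the power it would have under exact matching (Theorem~\ref{thm:power}). For McNemar's test and Huber's m-tests this holds at the true $\Gamma$. For general signed rank tests it holds at $\Gamma=1$ without hidden bias, and otherwise after a vanishing increase in $\Gamma$. Theorem~\ref{thm:lower} shows that the smoothness condition is necessary. Theorem~\ref{thm:weak} covers weak nulls, a direction that Li (2024) left open.

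Several ingredients have precedents. The threshold $d/2$ is known from semiparametric estimation, where it is reached by regression and by higher-order bias corrections (Donald and Newey, 1994; Robins et al., 2008). Our lower bound adapts the construction of Robins et al.\ (2009). The first stage of our algorithm is coarsened exact matching (Iacus et al., 2011). The later stages borrow the differencing idea of Karmarkar and Karp (1982) and Turner et al.\ (2020), although there the signs may be chosen and here nature has fixed them. Rosenbaum (1984) used balanced sufficient statistics to remove a logistic propensity score. The product form of the bias for a single pair goes back to Gastwirth et al.\ (1998), and Kim et al.\ (2022) gave related first-order bounds for local permutation tests. What is new is that a matched design reaches the threshold with no weighting or adjustment, for nonlinear statistics and under hidden bias.

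\section{Notation and Assumptions}

\subsection{Data prior to matching}

Unit $\ell\in[N]=\{1,\ldots,N\}$, where $N\ge3$, has real potential outcomes $(Y^1_\ell,Y^0_\ell)$, covariates $X_\ell\in[0,1]^d$ and a treatment indicator $Z_\ell$. Its observed outcome is $Y_\ell=Y_\ell^{Z_\ell}$.

\begin{assumption}\label{as:iid}
The vectors $(Y^1_\ell,Y^0_\ell,X_\ell,Z_\ell)$ are independent copies of $(Y^1,Y^0,X,Z)$.
\end{assumption}

The distribution may change with $N$, and the distribution of $X$ is unrestricted. Let $e(x)=\Pr(Z=1\mid X=x)$ and $\eta=\log\{e/(1-e)\}$. Let $P^z_x$ be the distribution of the observed outcome given $X=x$ and $Z=z$. For $s>0$ and $j=\lceil s\rceil-1$, the H\"older norm on $[0,1]^d$ is
\[
\|g\|_s=\max_{|\mu|\le j}\sup_x|\partial^\mu g(x)|+\max_{|\mu|=j}\sup_{x\ne x'}\frac{|\partial^\mu g(x)-\partial^\mu g(x')|}{|x-x'|^{s-j}}.
\]
For a signed measure $\nu$, write $\|\nu\|_{\TV}=\sup_{|g|\le1}\int g\,d\nu$.

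\begin{assumption}\label{as:smooth}
For some $\alpha,\beta,R>0$, we have $\|\eta\|_\alpha\le R$, and $\|x\mapsto\int g\,dP^z_x\|_\beta\le R$ for $z=0,1$ and every measurable $g$ with $|g|\le1$.
\end{assumption}

The second part says that the regression functions are $\beta$-smooth when the outcome is binary. It also holds for $\beta$-smooth regression functions with additive Gaussian noise of constant variance. Replacing $\alpha$ and $\beta$ by their minima with $d/2$ preserves the assumption, up to a change in $R$, and preserves the inequality $\alpha+\beta>d/2$. We therefore take $\alpha,\beta\le d/2$.

\begin{assumption}\label{as:gamma}
For every $x$, the distribution of $(Y^1,Y^0)$ given $(X,Z)=(x,1)$ has a density $r_x$ with respect to its distribution given $(X,Z)=(x,0)$, and $\sup r_x\le\Gamma_0\inf r_x$.
\end{assumption}

By Bayes' rule, Assumption~\ref{as:gamma} follows from Rosenbaum's model with parameter $\Gamma_0$, whatever the unmeasured confounder. It compares only units with \emph{identical} covariates, so $\Gamma_0$ measures hidden bias alone. There is no unmeasured confounding when $\Gamma_0=1$.

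\subsection{Test statistics and the sensitivity analysis}

Suppose matching produces $I$ disjoint pairs. In pair $i$, label the treated unit $i1$ and the control $i2$, and let $D_i=Y_{i1}-Y_{i2}$. To test the sharp null $H_0:Y^1=Y^0$, we use $T=\sum_iq_i\one(D_i>0)$.

\begin{condition}\label{co:score}
The scores are $q_i=w(|D_i|)$, where $w:[0,\infty)\to[0,1]$, $w(0)=0$, and each set $\{w>t\}$ is an interval. The function $w$ may depend in any way on $|D_1|,\ldots,|D_I|$.
\end{condition}

After rescaling, this covers the sign and McNemar tests, Wilcoxon's test and all signed rank tests with monotone or redescending scores. It also covers bounded m-statistics with an estimated scale (Rosenbaum, 2007), and the permutational $t$-test for bounded outcomes. With $\rho=\Gamma/(1+\Gamma)$, Rosenbaum's $p$-value is
\[
p_\Gamma=\Pr^*\Big(\sum_iq_iB^*_i\ge T\Big),
\]
where the $B_i^*$ are independent Bernoulli$(\rho)$ variables and the data are held fixed. We use it without modification. We write $a$ for the significance level and $z_a$ for the upper $a$ quantile of the standard normal distribution function $\Phi$.

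\section{Iterated matching}

\subsection{The algorithm}

Consider the monomials $u^\mu$ in $d$ variables of degree at most $\lceil d/2\rceil-1$. Let $M$ be the number of unordered pairs of distinct such monomials, and set
\[
m=\big\lceil\exp\sqrt{\log N}\,\big\rceil,\qquad L=1+\big\lceil\sqrt{\log N}\,\big\rceil,\qquad K=2^{L-1}.
\]
Divide $[0,1]^d$ into $k^d$ cubes of side $h=1/k$, called \emph{cells}. Here $k$ is the largest integer in $[N]$ for which at most $\max(1,N/m^{M+4})$ cells contain a unit. For every configuration of the covariates,
\begin{equation}\label{eq:sizes}
N^{-1}\le h\le N^{-1/d+o(1)},\qquad K\le2m=N^{o(1)},\qquad m^{1-L}\le N^{-1}.
\end{equation}

For $x,x'$ in a cell with lowest corner $x_0$, put $u=(x-x_0)/h$ and $u'=(x'-x_0)/h$. Let $f(x,x')\in[-1,1]^M$ have one entry $u^\mu u'^\nu-u^\nu u'^\mu$ for each pair of monomials. A \emph{block} $B$ is a set of $|B|$ matched pairs in one cell, and its \emph{discrepancy} is
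\[
v(B)=\sum_{i\in B}f(X_{i1},X_{i2}).
\]
To \emph{flip} $B$ is to exchange treatment and control in all its pairs. This changes $v(B)$ to $-v(B)$.

We use one operation repeatedly. Given $n_+$ objects with sign $+$ and $n_-$ with sign $-$, \emph{sign matching} selects $\min(n_+,n_-)$ disjoint couples of oppositely signed objects, uniformly at random among all such selections. It discards the other objects.

\begin{description}
\item[Stage 1.] In each cell, sign-match the units using the signs $2Z_\ell-1$. Each couple is a matched pair, and is a stage-1 block.
\item[Stage $j=2,\ldots,L$.] For each stage-$(j-1)$ block $B$, round $m^{j-1}v(B)$ to the nearest integer vector $r(B)$, with ties rounded toward zero. If $r(B)=0$, then $B$ becomes a stage-$j$ block unchanged. Stratify the other blocks by their cell and the set $\{r(B),-r(B)\}$, and give each the sign of the first nonzero entry of $r(B)$. Sign-match within each stratum, and merge each couple into a stage-$j$ block.
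\end{description}

The matched sample consists of the pairs in the stage-$L$ blocks, which we call \emph{final}. Each final block has at most $K$ pairs. The blocks serve only to decide which pairs to keep, and the analysis ignores them. Each stage requires one sort, so for fixed $d$ the algorithm takes $O\{N(\log N)^{3/2}\}$ operations.

\subsection{The randomization distribution, balance and the matched population}

Let $\cH$ record the covariates, the blocks at every stage as sets of units, and the vector $(Z_1,\ldots,Z_N)$ up to flips of final blocks. Given $\cH$, each final block has two possible \emph{orientations}. Define
\[
\lambda_B=\sum_{i\in B}\{\eta(X_{i1})-\eta(X_{i2})\},\qquad \omega(x)=\min\{e(x),1-e(x)\}.
\]

\begin{theorem}\label{thm:design}
Under Assumptions~\ref{as:iid} and \ref{as:smooth}, iterated matching has the following properties.
\begin{enumerate}
\item[(i)] Given $\cH$, the orientations of the final blocks are independent. An orientation of $B$ has probability $\exp(\lambda_B)/\{1+\exp(\lambda_B)\}$, with $\lambda_B$ evaluated at that orientation.
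\item[(ii)] Let $0<s\le d/2$, and suppose $\|F(\cdot,x)\|_s\le1$ and $\|F(x,\cdot)\|_s\le1$ for all $x$. Every final block satisfies
\[
\Big|\sum_{i\in B}\{F(X_{i1},X_{i2})-F(X_{i2},X_{i1})\}\Big|\le C_{d,s}\big(|B|h^s+N^{-1}\big).
\]
\item[(iii)] Uniformly over measurable $g$ with $|g|\le1$,
\[
\E\Big|\sum_{i=1}^I\frac{g(X_{i1})+g(X_{i2})}2-\sum_{\ell=1}^N\omega(X_\ell)g(X_\ell)\Big|=o(N).
\]
\end{enumerate}
\end{theorem}

Part (i) is exact and accounts fully for $Z$-dependence. By part (iii), there are about $I^*=N\E\omega(X)$ pairs, and their covariates follow the distribution of $X$ weighted by $\omega$. Exact matching on a discrete covariate gives the same. In particular, if $e\le1/2$, all but a vanishing fraction of the treated units are matched.

\subsection{Using both sources of randomness}

For a bounded measurable $\phi$, define
\[
G_\phi(x,x')=\iint\phi(y-y')\,P^1_x(dy)P^0_{x'}(dy'),\qquad S_\phi(x,x')=\frac{G_\phi(x,x')+G_\phi(x',x)}2,
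\]
and $A_B=\sum_{i\in B}(G_\phi-S_\phi)(X_{i1},X_{i2})$. Both $A_B$ and $\lambda_B$ change sign when $B$ is flipped. Since the design is blind to outcomes, Theorem~\ref{thm:design}(i) gives
\begin{equation}\label{eq:identity}
\E\Big\{\sum_i\phi(D_i)\,\Big|\,\cH\Big\}=\sum_iS_\phi(X_{i1},X_{i2})+\sum_B\tanh(\lambda_B/2)A_B .
\end{equation}
Suppose $|\phi|\le1$. By Assumption~\ref{as:smooth}, $G_\phi$ has $\beta$-H\"older norm at most $R$ in each argument. Applying Theorem~\ref{thm:design}(ii) to $F(x,x')=\eta(x)/R$ and to $F=G_\phi/R$ gives
\begin{equation}\label{eq:factors}
|\lambda_B|\le C(|B|h^\alpha+N^{-1}),\qquad |A_B|\le C(|B|h^\beta+N^{-1}).
\end{equation}
Since $|B|\le K$ and $\sum_B|B|\le N$, it follows that
\begin{equation}\label{eq:product}
\Big|\sum_B\tanh(\lambda_B/2)A_B\Big|\le CK(Nh^{\alpha+\beta}+1).
\end{equation}
By \eqref{eq:sizes}, this is $o(\sqrt N)$ when $\alpha+\beta>d/2$.

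The factor $\tanh(\lambda_B/2)$ comes from the randomness of the assignments, which Rosenbaum's framework uses. The factor $A_B$ comes from the randomness of the outcomes, which Li's framework uses. Either bound in \eqref{eq:factors} alone would require $\alpha>d/2$ or $\beta>d/2$.

\section{Sensitivity analysis after iterated matching}

\subsection{Validity}

Call $w$ subadditive if $w(s+t)\le w(s)+w(t)$ for all $s,t\ge0$. Concave scores are subadditive. They include the scores of the sign test, McNemar's test, the permutational $t$-test and Huber's m-test with any estimated scale.

\begin{theorem}\label{thm:valid}
Suppose Assumptions~\ref{as:iid}--\ref{as:gamma}, Condition~\ref{co:score} and $H_0$ hold. Let $\Gamma\ge\Gamma_0$, and suppose that either
\begin{enumerate}
\item[(a)] $w$ is nondecreasing and subadditive, or
\item[(b)] $\Gamma-\Gamma_0\ge(\Gamma_0-1)/\log N$, which includes the case $\Gamma=\Gamma_0=1$.
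\end{enumerate}
Then, after iterated matching, for every $a\in(0,1)$ and $c_0>0$,
\[
\Pr\Big(p_\Gamma\le a,\ \sum_iq_i^2\ge c_0N\ \Big|\ X_1,\ldots,X_N\Big)\le a+C\varepsilon_N,
\]
where
\[
\varepsilon_N=K\big\{\sqrt N\,h^{\alpha+\beta}+h^{\min(\beta,1)/2}\log N\big\}+N^{-1/4}.
\]
The constant $C$ depends only on $d,\alpha,\beta,R,a,c_0$ and an upper bound for $\Gamma$. If $\alpha+\beta>d/2$, then, whatever the covariates,
\[
\varepsilon_N\le N^{-\zeta+o(1)},\qquad \zeta=\min\Big\{\frac{\alpha+\beta}d-\frac12,\ \frac{\min(\beta,1)}{2d}\Big\}>0 .
\]
\end{theorem}

The observable event $\sum_iq_i^2\ge c_0N$ excludes degenerate statistics. For the sign and Wilcoxon tests, it says only that the number of nonzero differences is of order $N$.

For example, twice differentiable models are covered for $d\le7$. Infinitely smooth models, such as a logistic propensity score with a Gaussian linear outcome, are covered for every $d$. Neither a covariate density nor a surplus of controls is needed.

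\subsection{Power}

Let $Q$ be the distribution of the difference $D$ in an \emph{exactly} matched pair from the matched population. That is, $\E_Q\phi(D)=\E\{\omega(X)G_\phi(X,X)\}/\E\omega(X)$.

\begin{theorem}\label{thm:power}
Suppose Assumptions~\ref{as:iid} and \ref{as:smooth} hold with $\alpha+\beta>d/2$. Let $w$ be a fixed function satisfying Condition~\ref{co:score}, and let $\psi(t)=\operatorname{sign}(t)w(|t|)$.
\begin{enumerate}
\item[(i)] For a fixed distribution with $\E_Qw(|D|)>0$, the probability $\Pr(p_\Gamma\le a)$ tends to one if $\Gamma<\tilde\Gamma$ and to zero if $\Gamma>\tilde\Gamma$, where
\[
\tilde\Gamma=\frac{\E_Q\{w(|D|)\one(D>0)\}}{\E_Q\{w(|D|)\one(D<0)\}}.
\]
\item[(ii)] If $\sup_x\|P^1_x-P^0_x\|_{\TV}=O(N^{-1/2})$ and $\E_Q\psi^2(D)$ is bounded away from zero, then
\[
\Pr(p_1\le a)=\Phi\bigg(\frac{\sqrt{I^*}\,\E_Q\psi(D)}{\{\E_Q\psi^2(D)\}^{1/2}}-z_a\bigg)+o(1).
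\]
\end{enumerate}
\end{theorem}

These are the design sensitivity (Rosenbaum, 2004) and the local power of a study with $I^*$ exactly matched pairs. Taking $P^1_x=P^0_x$ in (ii) shows that the randomization test has asymptotic size exactly $a$.

\subsection{Necessity of the smoothness condition}

Call a sequence of distributions a \emph{$t$-alternative} if it has the following properties:
\begin{itemize}
\item $X$ is uniform, $Y$ is binary and $\Gamma_0=1$;
\item $e(x)$ and $\Pr(Y=1\mid X=x,Z=z)$ tend to $1/2$ uniformly;
\item $\E(Y^1-Y^0\mid X=x)$ is nonnegative and uniformly $O(N^{-1/2})$, and $\E(Y^1-Y^0)\ge t/\sqrt N$.
\end{itemize}
When $\alpha+\beta>d/2$, Theorem~\ref{thm:power}(ii) shows that McNemar's test after iterated matching has limiting power at least $\Phi(t-z_a)$. This holds against every $t$-alternative satisfying Assumption~\ref{as:smooth}, whatever the value of $R$.

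\begin{theorem}\label{thm:lower}
Suppose $\alpha+\beta\le d/2$. For all $t,\delta>0$ there is an $R$ with the following property. Take any sequence of tests based on the full data that has asymptotic level $a$ uniformly over the distributions satisfying $H_0$ and Assumptions~\ref{as:iid}--\ref{as:gamma} with $\Gamma_0=1$. Then there is a $t$-alternative satisfying Assumption~\ref{as:smooth} against which the power is at most $a+\delta+o(1)$.
\end{theorem}

The proof uses only null distributions with binary outcomes and all conditional probabilities tending to $1/2$, so degenerate statistics play no part. Thus iterated matching succeeds at every pair $(\alpha,\beta)$ at which any method can succeed for all $R$.

\section{Extensions}

\subsection{Weak null hypotheses}

Now let the effects vary across units. Define
\[
\tau(x)=\frac12\sum_{z=0}^1\E(Y^1-Y^0\mid X=x,Z=z),\qquad \bar\tau=\frac1{2I}\sum_i\{\tau(X_{i1})+\tau(X_{i2})\}.
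\]
Here $\tau(x)$ is the average effect in an exactly matched pair at $x$. It is the usual conditional average effect when $\Gamma_0=1$. Let $\kappa=(\Gamma-1)/(\Gamma+1)$, and let $t_\Gamma(c)$ be the one-sample $t$-statistic of the values $D_i-c-\kappa|D_i-c|$. This is the studentized statistic of Fogarty (2020).

\begin{theorem}\label{thm:weak}
Suppose Assumptions~\ref{as:iid}--\ref{as:gamma} hold with $\alpha+\beta>d/2$, and that $|Y^1|,|Y^0|\le R$ and $\operatorname{var}(Y\mid X,Z)\ge1/R$. Let $\Gamma$ be bounded and satisfy condition (b) of Theorem~\ref{thm:valid}. Then, for $a<1/2$,
\[
\limsup_{N\to\infty}\Pr\{t_\Gamma(\bar\tau)\ge z_a\}\le a .
\]
\end{theorem}

Hence $\{c:t_\Gamma(c)<z_a\}$ is an asymptotic confidence set for $\bar\tau$. Without hidden bias, applying the theorem to $Y$ and to $-Y$ justifies the ordinary paired $t$-interval.

\subsection{Constant effects, discrete covariates and further pruning}

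A constant effect $c$ is tested by applying Theorem~\ref{thm:valid} to $Y-cZ$. Inverting these tests gives the usual sensitivity intervals.

The algorithm also adapts to the dimension of the support. Suppose the support of $X$ meets at most $Ck^{d_0}$ cells for every $k$, where $1\le d_0\le d$. This is so if $X$ has $d_0$ continuous coordinates and the others take finitely many values. Then $h\le N^{-1/d_0+o(1)}$. The condition $\alpha+\beta>d/2$ enters our proofs only through $K\sqrt Nh^{\alpha+\beta}\to0$, so it may be replaced by $\alpha+\beta>d_0/2$.

Finally, blocks may be discarded after any stage by any rule that uses only the covariates and the blocks as sets of units. A caliper is one example. Such rules are unaffected by flips, so Theorem~\ref{thm:design}(i)--(ii) and Theorem~\ref{thm:valid} remain true.

\section{Discussion}

The failure of paired inference beyond three covariates is a property of particular matching algorithms, and it can be removed at the design stage. Our guarantees are for large samples with $d$ fixed. The number $M$ grows quickly with $d$, so the fraction of discarded pairs can tend to zero slowly, and we have not studied practical choices of $(k,m,L)$. Theorem~\ref{thm:weak} concerns the matched sample. Its target converges to the average effect on the treated when $\Gamma_0=1$ and $e\le1/2$, but we do not claim a root-$N$ rate for that convergence. Matched sets with several controls remain open, as does the case $\Gamma=\Gamma_0>1$ for general scores and for weak nulls.

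\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Abadie, A. and Imbens, G. W. (2006). Large sample properties of matching estimators for average treatment effects. \emph{Econometrica} 74.
\item Donald, S. G. and Newey, W. K. (1994). Series estimation of semilinear models. \emph{J. Multivariate Anal.} 50.
\item Fogarty, C. B. (2020). Studentized sensitivity analysis for the sample average treatment effect in paired observational studies. \emph{J. Amer. Statist. Assoc.} 115.
\item Gastwirth, J. L., Krieger, A. M. and Rosenbaum, P. R. (1998). Dual and simultaneous sensitivity analysis for matched pairs. \emph{Biometrika} 85.
\item Guo, K. and Rothenh\"ausler, D. (2023). On the statistical role of inexact matching in observational studies. \emph{Biometrika} 110.
\item Iacus, S. M., King, G. and Porro, G. (2011). Multivariate matching methods that are monotonic imbalance bounding. \emph{J. Amer. Statist. Assoc.} 106.
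\item Jin, Y. (2026). When does inexact matching ensure balance and inference without adjustment? arXiv:2610.10873.
\item Karmarkar, N. and Karp, R. M. (1982). The differencing method of set partitioning. Technical report, University of California, Berkeley.
\item Kim, I., Neykov, M., Balakrishnan, S. and Wasserman, L. (2022). Local permutation tests for conditional independence. \emph{Ann. Statist.} 50.
\item Li, X. (2024). Sensitivity analysis for observational studies with flexible matched designs. arXiv:2411.10623.
\item Pashley, N. E., Basse, G. W. and Miratrix, L. W. (2021). Conditional as-if analyses in randomized experiments. \emph{J. Causal Inference} 9.
\item Pimentel, S. D. and Huang, Y. (2024). Covariate-adaptive randomization inference in matched designs. \emph{J. R. Stat. Soc. B} 86.
\item Pimentel, S. D. and Yu, R. (2024). Re-evaluating the impact of hormone replacement therapy on heart disease using match-adaptive randomization inference. arXiv:2403.01330.
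\item Robins, J., Li, L., Tchetgen, E. and van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. \emph{IMS Collections} 2.
\item Robins, J., Tchetgen Tchetgen, E., Li, L. and van der Vaart, A. (2009). Semiparametric minimax rates. \emph{Electron. J. Stat.} 3.
\item Rosenbaum, P. R. (1984). Conditional permutation tests and the propensity score in observational studies. \emph{J. Amer. Statist. Assoc.} 79.
\item Rosenbaum, P. R. (1987). Sensitivity analysis for certain permutation inferences in matched observational studies. \emph{Biometrika} 74.
\item Rosenbaum, P. R. (2002). \emph{Observational Studies}, 2nd ed. Springer.
\item Rosenbaum, P. R. (2004). Design sensitivity in observational studies. \emph{Biometrika} 91.
\item Rosenbaum, P. R. (2007). Sensitivity analysis for m-estimates, tests, and confidence intervals in matched observational studies. \emph{Biometrics} 63.
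\item S\"avje, F. (2022). On the inconsistency of matching without replacement. \emph{Biometrika} 109.
\item Turner, P., Meka, R. and Rigollet, P. (2020). Balancing Gaussian vectors in high dimension. \emph{Proc. COLT}.
\item Wang, Y. and Zubizarreta, J. R. (2023). Large sample properties of matching for balance. \emph{Statist. Sinica} 33.
\end{list}

\newpage
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A\arabic{section}}
\renewcommand{\theequation}{A\arabic{equation}}
\renewcommand{\thelemma}{A\arabic{lemma}}
\begin{center}\bf\LARGE Supplementary Material\end{center}

Write $\alpha'=\min(\alpha,1)$, $\beta'=\min(\beta,1)$ and $\mathbf Z=(Z_1,\ldots,Z_N)$. The constant $C$ may change from line to line, but does not depend on $N$ or on the covariates. We may take $N$ large. By Assumption~\ref{as:smooth}, for $x,x'$ in the same cell,
\begin{equation}\label{eq:cont}
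|\eta(x)-\eta(x')|+|e(x)-e(x')|\le Ch^{\alpha'},\qquad\|P^z_x-P^z_{x'}\|_{\TV}\le Ch^{\beta'}.
\end{equation}
Given $(\cH,\mathbf Z)$, the outcomes are independent and $Y_\ell\sim P^{Z_\ell}_{X_\ell}$.

\section{Technical details for iterated matching}

We condition on the covariates throughout this section.

\subsection{Proof of Theorem~\ref{thm:design}(i)}

Define $\cH_j$ like $\cH$, for the algorithm stopped after stage $j$. We prove the claim for the stage-$j$ blocks given $\cH_j$, for every $j$.

Let $\mathfrak b$ list the blocks of stages $1,\ldots,j$ as sets of units. Let $\pi(\mathfrak b\mid\mathbf z)$ be the probability that the algorithm produces $\mathfrak b$ from the assignment $\mathbf z$. The joint probability of $(\mathbf z,\mathfrak b)$ is proportional to
\[
\exp\Big\{\sum_\ell z_\ell\eta(X_\ell)\Big\}\,\pi(\mathfrak b\mid\mathbf z).
\]
When it is positive, $\pi(\mathfrak b\mid\mathbf z)$ is a product with one factor for each sign matching. Each factor depends only on the counts $(n_+,n_-)$ of that sign matching.

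Suppose $\pi(\mathfrak b\mid\mathbf z)>0$, and obtain $\mathbf z'$ by flipping a stage-$j$ block $B$. At stage 1, every pair still has one treated unit and one control, so the counts in each cell are unchanged. At a later stage, each incoming block is either disjoint from $B$ or contained in it. The former are unaffected. For the latter, $r$ changes to $-r$, because the rounding is an odd function. If $r=0$, the block still passes through. If $r\ne0$, it stays in its stratum and changes sign. Since it survived, it was coupled with a block of opposite sign in that stratum, which also lies in $B$ and also changes sign.

Every recorded couple thus remains admissible, and all counts are unchanged. Hence $\pi(\mathfrak b\mid\mathbf z')=\pi(\mathfrak b\mid\mathbf z)$. Given $\cH_j$, the probability of an assignment is therefore proportional to $\exp\{\sum_\ell z_\ell\eta(X_\ell)\}$. This factorizes over the blocks and gives the stated probabilities. \qed

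\subsection{Proof of Theorem~\ref{thm:design}(ii)}

Every stage-$j$ block has $\|v(B)\|_\infty\le m^{1-j}$. For $j=1$ this holds because $f\in[-1,1]^M$. For $j\ge2$, each rounding error is at most $1/2$, and the rounded vector is either zero or cancelled by that of its partner. Consequently every rounded vector has $\|r(B)\|_\infty\le m$, and every final block has $\|v(B)\|_\infty\le1/N$.

Fix nodes in $[0,1]^d$ at which interpolation by polynomials of degree at most $\lceil d/2\rceil-1$ has a unique solution. Let $\Pi$ be the interpolation operator, transferred to the cell of $B$. It has norm at most $C$ for the supremum norm and reproduces Taylor polynomials of degree $\lceil s\rceil-1$. So $|g-\Pi g|\le C\|g\|_sh^s$ on the cell. Let $\Pi_1$ and $\Pi_2$ act on the two arguments of $F$. Then
\[
|F-\Pi_1\Pi_2F|\le|F-\Pi_1F|+|\Pi_1(F-\Pi_2F)|\le Ch^s .
\]
Moreover, $\Pi_1\Pi_2F(x,x')=\sum_{\mu,\nu}c_{\mu\nu}u^\mu u'^\nu$ with $|c_{\mu\nu}|\le C$, because $|F|\le1$ at the nodes. Therefore $\Pi_1\Pi_2F(x,x')-\Pi_1\Pi_2F(x',x)=c^\top f(x,x')$ for a bounded vector $c$. The sum of this over $B$ is $c^\top v(B)$, which is at most $C/N$ in absolute value. \qed

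\subsection{Proof of Theorem~\ref{thm:design}(iii)}

First, consider stage 1 in a cell with $n$ units, of which $n_1$ are treated. The cell yields $\min(n_1,n-n_1)$ pairs. Let $e_0$ and $\omega_0$ be the values of $e$ and $\omega$ at its lowest corner, and put $\xi=|n_1-ne_0|$. By \eqref{eq:cont}, $\E\xi\le\sqrt n+Cnh^{\alpha'}$.

Given $\mathbf Z$, the matched treated units are a simple random sample of the treated units in the cell. The sum of $g$ over them has conditional variance at most $n$. Since $|\min(n_1,n-n_1)-n_1\omega_0/e_0|\le2\xi$, its conditional mean is within $2\xi$ of $(\omega_0/e_0)\sum Z_\ell g(X_\ell)$, where the sum is over the cell. That quantity is within $\sqrt n+Cnh^{\alpha'}$ of $\sum\omega(X_\ell)g(X_\ell)$ in expected absolute value. The controls are handled in the same way. Summing over the occupied cells and using the Cauchy--Schwarz inequality, the expected error for the stage-1 pairs is at most $CN(m^{-2}+h^{\alpha'})$.

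Second, consider the losses at a stage $j\ge2$. The strata are determined by $\cH_{j-1}$, and there are at most $(2m+1)^MN/m^{M+4}\le CN/m^4$ of them. By part (i) and \eqref{eq:cont}, the signs are conditionally independent, with means at most $|\tanh(\lambda_B/2)|\le C|B|h^{\alpha'}$ in absolute value. The number of blocks discarded from a stratum is the absolute value of the sum of its signs. For a stratum of $n$ blocks, this has expectation at most $\sqrt n+Ch^{\alpha'}\sum|B|$. By the Cauchy--Schwarz inequality, the stage discards at most $CN(m^{-2}+h^{\alpha'})$ blocks in expectation.

The total expected error is therefore at most $CNLK(m^{-2}+h^{\alpha'})$. This is $o(N)$ by \eqref{eq:sizes} and $L/m\to0$. \qed

\section{Technical details for the sensitivity analysis}

\subsection{The symmetric part of the mean}

For finite signed measures, write $\langle\nu,\nu'\rangle_\phi=\iint\phi(y-y')\nu(dy)\nu'(dy')$. With $\delta^z=P^z_x-P^z_{x'}$, bilinearity gives
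\begin{equation}\label{eq:sym}
S_\phi(x,x')=\tfrac12\{G_\phi(x,x)+G_\phi(x',x')\}-\tfrac12\langle\delta^1,\delta^0\rangle_\phi .
\end{equation}
If $\phi$ is odd, then $\langle\delta^0,\delta^0\rangle_\phi=0$. So, for odd $\phi$ with $|\phi|\le1$ and $x,x'$ in one cell,
\begin{equation}\label{eq:odd}
|\langle\delta^1,\delta^0\rangle_\phi|=|\langle\delta^1-\delta^0,\delta^0\rangle_\phi|\le Ch^{\beta'}\sup_x\|P^1_x-P^0_x\|_{\TV}.
\end{equation}

\begin{lemma}\label{lem:sym}
Suppose Assumptions~\ref{as:smooth} and \ref{as:gamma} and $H_0$ hold. Let $w:[0,\infty)\to[0,1]$ be measurable with $w(0)=0$. Put $\rho_0=\Gamma_0/(1+\Gamma_0)$ and $\phi(t)=w(|t|)\{\one(t>0)-\rho_0\}$. For $x,x'$ in one cell,
\begin{enumerate}
\item[(i)] $G_\phi(x,x)\le0$;
\item[(ii)] $S_\phi(x,x')\le C(\Gamma_0-1)h^{\beta'}$;
\item[(iii)] $S_\phi(x,x')\le0$ if $w$ is nondecreasing and subadditive.
\end{enumerate}
\end{lemma}

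\begin{proof}
Under $H_0$ we may view $r_x$ as $dP^1_x/dP^0_x$. Let $w_+(t)=w(\max(t,0))$, so that $\phi(t)=(1-\rho_0)\{w_+(t)-\Gamma_0w_+(-t)\}$. Then
\[
G_\phi(x,x)=(1-\rho_0)\iint w_+(y-y')\{r_x(y)-\Gamma_0r_x(y')\}\,P^0_x(dy)P^0_x(dy')\le0,
\]
which proves (i).

For (ii), note that $\Gamma_0^{-1}\le r_x\le\Gamma_0$, so $\|P^1_x-P^0_x\|_{\TV}\le\Gamma_0-1$. Also, $\phi$ differs from the odd function $\operatorname{sign}(t)w(|t|)/2$ by at most $\rho_0-1/2\le\Gamma_0-1$. Now combine (i) with \eqref{eq:cont}, \eqref{eq:sym} and \eqref{eq:odd}.

For (iii), we may assume by (ii) that $\gamma=\Gamma_0-1>0$. Write $r_x=c(1+\gamma U)$, with $c=\inf r_x$ and $0\le U\le1$. Split $P^0_x$ into $(1-U)P^0_x=t_0F_0$ and $UP^0_x=t_1F_1$, where $F_0,F_1$ are probability measures and $t_0+t_1=1$. Then
\[
P^0_x=\sum_{u=0}^1t_uF_u,\qquad P^1_x=c\sum_{u=0}^1\Gamma_0^ut_uF_u,\qquad c=\frac1{1+\gamma t_1}.
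\]
Use primes for the same objects at $x'$. By symmetry assume $t_1\le t_1'$, so that $c'\le c\le\Gamma_0c'$. Take independent $y_u\sim F_u$ and $y'_v\sim F'_v$, and set $W_{uv}=\E w_+(y_u-y'_v)$ and $W'_{uv}=\E w_+(y'_v-y_u)$. Expanding,
\[
\frac{2S_\phi(x,x')}{1-\rho_0}=\sum_{u,v}t_ut'_v\big\{(c\Gamma_0^u-c'\Gamma_0^{v+1})W_{uv}+(c'\Gamma_0^v-c\Gamma_0^{u+1})W'_{uv}\big\}.
\]
Only $W_{10}$ can have a positive coefficient, namely $\Gamma_0(c-c')t_1t'_0$. The function $w_+$ is subadditive on the real line, and $y_1-y_0'=(y_1-y_1')+(y_1'-y_0)+(y_0-y_0')$. Hence
\[
W_{10}\le W_{11}+W'_{01}+W_{00}.
\]
It therefore suffices that the coefficient of $W_{10}$ is at most the absolute value of each of the three coefficients on the right. These absolute values are
\[
\Gamma_0(\Gamma_0c'-c)t_1t_1',\qquad\Gamma_0(c-c')t_0t_1',\qquad(\Gamma_0c'-c)t_0t_0'.
\]
We have $c-c'=\gamma cc'(t_1'-t_1)$ and $\Gamma_0c'-c=\gamma cc'(t_0'+\Gamma_0t_1)$. So the three requirements follow from
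\[
(t_1'-t_1)t_0'\le t_1'(t_0'+\Gamma_0t_1),\qquad t_1t_0'\le t_0t_1',\qquad(t_1'-t_1)\Gamma_0t_1\le t_0(t_0'+\Gamma_0t_1).
\]
All three hold because $0\le t_1'-t_1\le\min(t_1',t_0)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:valid}}

Condition on the covariates. We may assume that $\varepsilon_N$ is below any fixed positive constant, since otherwise the bound is trivial. In the spirit of Li (2024), let $\mathcal F$ record $\cH$, $\mathbf Z$ and all the $|D_i|$. Given $\mathcal F$, the scores are fixed and the indicators $\one(D_i>0)$ are independent. Their means $\rho_i$ depend only on $(X_{i1},X_{i2},|D_i|)$. The statistic $W=T-\rho\sum_iq_i$ has conditional mean
\[
\Delta=\sum_iq_i(\rho_i-\rho).
\]
The main task is to bound $\Delta$ simultaneously over all score functions.

\emph{First, we bound the expected excess bias.} Define measures on $(0,\infty)$ by
\[
\Lambda^\pm(J)=\sum_i\one(|D_i|\in J)\,(\rho_i-\rho_0)_\pm,\qquad\bar\Lambda^\pm(J)=\E\{\Lambda^\pm(J)\mid\cH\},
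\]
where $t_\pm=\max(\pm t,0)$. Given $(\cH,\mathbf Z)$, the mean of $\one(D_i\ne0)(\rho_i-\rho_0)_+$ is $G_\phi(X_{i1},X_{i2})$. Here $\phi$ is as in Lemma~\ref{lem:sym}, with $w$ the indicator of the positive values of $|D_i|$ at which $\rho_i>\rho_0$. By \eqref{eq:cont} and Lemma~\ref{lem:sym}(i), this mean is at most $Ch^{\beta'}$. Hence
\begin{equation}\label{eq:plus}
\bar\Lambda^+(0,\infty)\le CNh^{\beta'}.
\end{equation}
For any given $w$, the integral $\int w\,d(\bar\Lambda^+-\bar\Lambda^-)$ equals the left side of \eqref{eq:identity}, with $\phi$ as in the lemma. By \eqref{eq:product} and Lemma~\ref{lem:sym},
\begin{equation}\label{eq:mean}
\int w\,d(\bar\Lambda^+-\bar\Lambda^-)\le CK(Nh^{\alpha+\beta}+1)+b_N,
\end{equation}
where $b_N=0$ in case (a) and $b_N=C(\Gamma_0-1)Nh^{\beta'}$ in case (b). Given $\cH$, the measures $\bar\Lambda^\pm$ are fixed and \eqref{eq:mean} holds for every admissible $w$. It therefore holds for the realized, data-dependent $w$.

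\emph{Second, we compare $\Lambda^\pm$ with $\bar\Lambda^\pm$.} Let $\theta=(Nh^{\beta'})^{-1/2}$, which is at most one by \eqref{eq:sizes}. If $S$ is a sum of independent variables in $[0,K]$, then
\[
\E e^{\theta S/K}\le e^{\theta(1+\theta)\E S/K},\qquad\E e^{-\theta S/K}\le e^{-\theta(1-\theta)\E S/K}.
\]
By Markov's inequality, each of the events $S>(1+\theta)\E S+3K\log N/\theta$ and $S<(1-\theta)\E S-3K\log N/\theta$ has probability at most $N^{-3}$. By Theorem~\ref{thm:design}(i), $\Lambda^\pm(J)$ is such a sum given $\cH$, with one term for each final block.

The measure $\bar\Lambda^++\bar\Lambda^-$ has mass at most $N$. Cut $(0,\infty)$ at the points where its distribution function first reaches $1,2,\ldots$. This gives $O(N)$ consecutive pieces, each a single point or an open interval of mass at most one. Apply the two tail bounds to the $O(N^2)$ unions of consecutive pieces. Any interval lies between two such unions, possibly empty, whose masses differ by at most two. So, on an $\mathcal F$-measurable event of probability at least $1-C/N$, every interval $J$ satisfies
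\begin{equation}\label{eq:conc}
\Lambda^+(J)\le(1+\theta)\bar\Lambda^+(J)+\frac{CK\log N}\theta,\qquad
\Lambda^-(J)\ge(1-\theta)\bar\Lambda^-(J)-\frac{CK\log N}\theta .
\end{equation}
From now on we work on this event and on $\{\sum_iq_i^2\ge c_0N\}$.

\emph{Third, we bound $\Delta$.} By Condition~\ref{co:score}, $w=\int_0^1\one(w>t)\,dt$ is an average of indicators of intervals. Thus \eqref{eq:plus}--\eqref{eq:conc} give
\begin{align*}
\sum_iq_i(\rho_i-\rho_0)&\le(1-\theta)\int w\,d(\bar\Lambda^+-\bar\Lambda^-)+2\theta\bar\Lambda^+(0,\infty)+\frac{CK\log N}\theta\\
&\le C\sqrt N\varepsilon_N+b_N .
\end{align*}
We obtain $\Delta$ by subtracting $(\rho-\rho_0)\sum_iq_i\ge0$. In case (b), the subtracted term is at least $c_0N(\Gamma_0-1)/\{(1+\Gamma)^2\log N\}$. This is at least $b_N$ for large $N$, since $h^{\beta'}\log N\to0$. In both cases, therefore,
\begin{equation}\label{eq:drift}
\Delta\le C\sqrt N\varepsilon_N,\qquad\sum_iq_i(\rho_i-\rho)_+\le\Lambda^+(0,\infty)\le CN\varepsilon_N,
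\end{equation}
where the second bound uses \eqref{eq:plus} and \eqref{eq:conc}.

\emph{Fourth, we compare the two distributions.} Put
\[
V_\Gamma=\rho(1-\rho)\sum_iq_i^2,\qquad V=\sum_iq_i^2\rho_i(1-\rho_i)=\operatorname{var}(W\mid\mathcal F).
\]
Then $N/C\le V_\Gamma\le N$ and $V\le N$. By the Berry--Esseen theorem for the reference distribution, $p_\Gamma\le a$ implies $W\ge z\sqrt{V_\Gamma}$, where $1-\Phi(z)=a+C/\sqrt N$. The number $z$ is bounded for large $N$.

If $\Delta<-N^{3/4}$, Chebyshev's inequality gives $\Pr(W\ge z\sqrt{V_\Gamma}\mid\mathcal F)\le C/\sqrt N$. Otherwise, by \eqref{eq:drift},
\[
|V-V_\Gamma|\le\sum_iq_i|\rho_i-\rho|=2\sum_iq_i(\rho_i-\rho)_+-\Delta\le CN\varepsilon_N .
\]
Then $V\ge N/C$, and the Berry--Esseen theorem and \eqref{eq:drift} give
\[
\Pr(W\ge z\sqrt{V_\Gamma}\mid\mathcal F)\le1-\Phi\Big(\frac{z\sqrt{V_\Gamma}-\Delta}{\sqrt V}\Big)+\frac C{\sqrt N}\le a+C\varepsilon_N .
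\]
Averaging over $\mathcal F$ proves the bound. The rate for $\varepsilon_N$ follows from \eqref{eq:sizes} and $\beta'/(2d)\le1/4$. \qed

\subsection{Proof of Theorem~\ref{thm:power}}

We first record an expansion, valid for uniformly bounded $\phi$ that may depend on $\cH$. Given $\cH$, the sum $\sum_BA_B$ has mean $o(\sqrt N)$ by \eqref{eq:product}. Its variance is at most $\sum_BA_B^2\le CK(Nh^{2\beta}+1)=o(N)$ by \eqref{eq:factors}. Therefore
\begin{equation}\label{eq:expand}
\sum_i\phi(D_i)=\sum_iS_\phi(X_{i1},X_{i2})+\sum_i\epsilon_i+o_P(\sqrt N),\qquad\epsilon_i=\phi(D_i)-G_\phi(X_{i1},X_{i2}).
\end{equation}
Given $(\cH,\mathbf Z)$, the $\epsilon_i$ are independent, centered and bounded.

For fixed bounded $\phi$, combining \eqref{eq:cont}, \eqref{eq:sym}, \eqref{eq:expand}, Theorem~\ref{thm:design}(iii) and the law of large numbers gives
\begin{equation}\label{eq:lln}
\sum_i\phi(D_i)=I^*\E_Q\phi(D)+o_P(N).
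\end{equation}
Here $I^*\ge N/C$, because $\eta$ is bounded. Taking $\phi(t)=w(|t|)\{\one(t>0)-\rho\}$ shows that $W/N$ converges in probability to a constant with the sign of $\tilde\Gamma-\Gamma$. The reference distribution of $W$ has mean zero and variance at most $N$. So (i) follows from Chebyshev's inequality.

For (ii), take $\phi=\psi$. Since $\psi$ is odd, $G_\psi(x,x)=\langle P^1_x-P^0_x,P^0_x\rangle_\psi=O(N^{-1/2})$ uniformly. Apply Theorem~\ref{thm:design}(iii) to a constant multiple of $\sqrt NG_\psi(x,x)$, and use \eqref{eq:sym} and \eqref{eq:odd}. This yields
\[
\sum_iS_\psi(X_{i1},X_{i2})=I^*\E_Q\psi(D)+o_P(\sqrt N).
\]
Also $G_\psi(X_{i1},X_{i2})=o(1)$ uniformly, by \eqref{eq:cont}. Hence, by \eqref{eq:lln}, both $\sum_iq_i^2=\sum_i\psi^2(D_i)$ and the conditional variance of $\sum_i\epsilon_i$ equal $I^*\E_Q\psi^2(D)+o_P(N)$. By the Berry--Esseen theorem,
\[
p_1=1-\Phi\Big\{\sum_i\psi(D_i)\Big/\Big(\sum_iq_i^2\Big)^{1/2}\Big\}+o_P(1).
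\]
Now (ii) follows from \eqref{eq:expand} and the conditional central limit theorem for $\sum_i\epsilon_i$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}}

Increasing $\alpha$ shrinks the class, up to a change in $R$. So we may assume $\alpha+\beta=d/2$.

\emph{First, we construct the distributions.} Fix $A\ge1$, to be chosen below. Divide $[0,1]^d$ into $n_*=k_*^d$ cubes, with $k_*=\lceil(AN)^{1/d}\rceil$, so that $AN\le n_*\le2^dAN$. Fix a nonzero smooth function with values in $[0,1]$ and compact support in $(0,1)^d$. Let $\chi$ be a rescaled copy of it on every cube, so that $\int\chi^2$ does not depend on $N$. Let $\xi(x)\in\{-1,1\}$ be constant on each cube. Put
\[
t'=\frac{t}{\int\chi^2},\qquad b^2=t'\sqrt{n_*/N},\qquad b_1=bk_*^{-\alpha},\qquad b_2=bk_*^{-\beta}.
\]
Then $b$ is bounded, $b_1,b_2\to0$ and $b_1b_2=t'/\sqrt N$. Take $N$ so large that $b_1,b_2\le1/2$.

Write $s=2Z-1$ and $y=2Y-1$. With respect to the uniform distribution on $[0,1]^d\times\{-1,1\}^2$, define the density
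\[
p_\xi=(1+b_1\xi\chi s)(1+b_2\xi\chi y)=1+b_1\xi\chi s+b_2\xi\chi y+b_1b_2\chi^2sy .
\]
Under $p_\xi$, $Y$ and $Z$ are independent given $X$. Setting $Y^1=Y^0=Y$ gives $H_0$ with $\Gamma_0=1$.

Obtain $\tilde p_\xi$ by deleting the term $b_2\xi\chi y$ if $b_1\ge b_2$, and the term $b_1\xi\chi s$ otherwise. In the two cases, respectively,
\begin{align*}
\E(s\mid x)&=b_1\xi\chi,&\E(y\mid x,s)&=b_1b_2\chi^2s/(1+b_1\xi\chi s);\\
\E(s\mid x)&=0,&\E(y\mid x,s)&=b_2\xi\chi+b_1b_2\chi^2s .
\end{align*}
Choose unconfounded potential outcomes with these conditional distributions. The conditional effect is $b_1b_2\chi^2/(1-b_1^2\chi^2)$ or $b_1b_2\chi^2$. So $\tilde p_\xi$ is a $t$-alternative for any choice of signs.

Under both $p_\xi$ and $\tilde p_\xi$, the functions $\eta/b_1$ and $\E(y\mid x,s)/b_2$ consist of rescaled smooth bumps, one in each cube. Before rescaling, their supports lie in a fixed compact set and their derivatives are bounded independently of $N$. Thus $\|\eta\|_\alpha\le Cb_1k_*^\alpha=Cb$ and $\|\E(y\mid\cdot,s)\|_\beta\le Cb$. Assumption~\ref{as:smooth} holds with an $R$ free of $N$.

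\emph{Second, we compare the mixtures.} Give the cubes independent fair signs $\xi$, and condition on the covariates, which are uniform under both mixtures. Each mixture is then a product over the cubes. Consider a cube with $n$ units. If $n\le1$, the two mixture densities agree.

If $n\ge2$, expand the product of the $n$ factors $p_\xi$ into $4^n$ terms. The difference of the two mixture densities consists of the terms that contain a deleted factor and an even number of linear factors. Each is at most $\min(b_1,b_2)\max(b_1,b_2)=b_1b_2$ in absolute value. The null mixture density is at least $4^{-n}$. So the squared Hellinger distance $\int(\sqrt p-\sqrt{\tilde p})^2$ for this cube is at most $64^n(b_1b_2)^2$.

Squared Hellinger distance is subadditive over products, and a cube contains $n$ units with probability at most $(N/n_*)^n/n!$. The squared Hellinger distance between the full mixtures is therefore at most
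\[
n_*(b_1b_2)^2\sum_{n\ge2}\frac{(64N/n_*)^n}{n!}\le\frac{CN^2(b_1b_2)^2}{n_*}\le\frac{Ct'^2}A .
\]
Choose $A$ to make this at most $\delta^2$. The rejection probabilities of any test under the two mixtures then differ by at most $\delta$. Hence the power against some $\tilde p_\xi$ is at most $a+\delta+o(1)$. \qed

\subsection{Proof of Theorem~\ref{thm:weak}}

The target $\bar\tau$ is determined by $\cH$. Put $\phi_\kappa(t)=t-\bar\tau-\kappa|t-\bar\tau|$ and $\kappa_0=(\Gamma_0-1)/(\Gamma_0+1)$. On the range of the differences, $\phi_\kappa$ is uniformly bounded.

First, consider an exactly matched pair at $x$. The following argument is from Fogarty (2020). Condition on the unordered pair of potential outcome vectors. Then $D-\bar\tau$ has two possible values $d_1\ge d_2$. By Assumption~\ref{as:gamma}, each assignment has probability at most $\rho_0=(1+\kappa_0)/2$. The function $\phi_{\kappa_0}$ is increasing and lies below both lines $(1\pm\kappa_0)(t-\bar\tau)$. So its conditional mean is at most
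\[
\rho_0(1-\kappa_0)d_1+(1-\rho_0)(1+\kappa_0)d_2=(1-\kappa_0^2)(d_1+d_2)/2 .
\]
Now $(d_1+d_2)/2$ is the average effect in the pair minus $\bar\tau$. Hence $G_{\phi_{\kappa_0}}(x,x)\le(1-\kappa_0^2)\{\tau(x)-\bar\tau\}$. These upper bounds sum to zero over the matched units.

Second, we pass to inexact pairs by \eqref{eq:sym}. The affine part of $\phi_{\kappa_0}$ contributes nothing to $\langle\delta^1,\delta^0\rangle$, because both measures have total mass zero. The remaining part contributes at most $C\kappa_0h^{2\beta'}$ in absolute value. Also, $\E(|D_i-\bar\tau|\mid\cH,\mathbf Z)\ge1/C$ in either orientation, since $D_i$ is bounded and has variance at least $2/R$. Therefore, by condition (b),
\[
\sum_iS_{\phi_\kappa}(X_{i1},X_{i2})\le I\big\{C\kappa_0h^{2\beta'}-(\kappa-\kappa_0)/C\big\}\le0
\]
for large $N$. By \eqref{eq:expand}, $\sum_i\phi_\kappa(D_i)\le\sum_i\epsilon_i+o_P(\sqrt N)$.

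Finally, let $V$ be the variance of $\sum_i\epsilon_i$ given $(\cH,\mathbf Z)$. The slope of $\phi_\kappa$ is at least $1-\kappa$, so $V\ge I/C$. By Theorem~\ref{thm:design}(iii), $I\ge N/C$ with probability tending to one. Thus $\sum_i\epsilon_i/\sqrt V$ is asymptotically standard normal. Write $g_i=G_{\phi_\kappa}(X_{i1},X_{i2})$, and use bars for averages over pairs. The sum of squares in the $t$-statistic is
\[
\sum_i(g_i-\bar g)^2+2\sum_i(g_i-\bar g)\epsilon_i+\sum_i\epsilon_i^2-I\bar\epsilon^{\,2}\ \ge\ V+O_P(\sqrt N).
\]
Since $z_a>0$, the event $t_\Gamma(\bar\tau)\ge z_a$ implies $\sum_i\epsilon_i/\sqrt V\ge z_a-o_P(1)$. This has probability $a+o(1)$. \qed

\end{document}
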